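\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\z}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\HN}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A direct approach to gradient flows]{A direct approach to gradient flows of linear growth functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of G\'orny and Maz\'on which describes the $L^2$-subdifferential of a convex functional of linear growth, with Neumann or Dirichlet boundary conditions, and yields existence and uniqueness of weak solutions to its gradient flow. The assumptions are unchanged. The vector field comes from one application of the Hahn--Banach theorem to the variations $\varphi+\psi u$, along which the singular part of the energy is affine. This replaces the dual problem, the approximation of the energy by Sobolev functions and the passage to the limit.
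\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the $L^2$-gradient flow of a convex integral functional with linear growth. Let $\Omega\subset\R^N$, $N\geq2$, be a bounded open set with Lipschitz boundary. The functional
\[
u\longmapsto\int_\Omega f(x,Du),\qquad u\in BV(\Omega)\cap L^2(\Omega),
\]
formally generates the evolution
\begin{equation}\label{eq:flow}
\begin{cases}
u_t=\divi(\partial_\xi f(x,Du)) & \text{in } (0,T)\times\Omega;\\
u(0)=u_0 & \text{in } \Omega,
\end{cases}
\end{equation}
to which one adds a Neumann or a Dirichlet condition. The initial datum lies in $L^2(\Omega)$, and $\partial_\xi f(x,\cdot)$ is the possibly multivalued subdifferential of $f(x,\cdot)$.

The model cases are the time-dependent minimal surface equation \cite{LT,DT}, where $f=\sqrt{1+|\xi|^2}$, and the total variation flow \cite{ABCM1,ABCM2}, where $f=|\xi|$. Differentiable Lagrangians were treated in \cite{ACM,ACMBook}, and one-homogeneous ones in \cite{Moll}. G\'orny and Maz\'on \cite{GM} removed both restrictions. They described the subdifferential of the energy by means of a bounded vector field $\z\in\partial_\xi f(x,\nabla u)$, and deduced that \eqref{eq:flow} has a unique weak solution under either boundary condition. Our aim is to give a simpler proof of these results, which are Theorems 3.5, 3.7, 4.3 and 4.5 in the arXiv version of \cite{GM} and Theorems \ref{thm:both} and \ref{thm:flow} below.

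\medskip
We keep the standing hypotheses of \cite{GM}. The Lagrangian $f\in C(\overline\Omega\times\R^N)$ is convex in $\xi$ and linearly coercive, that is, $f(x,\xi)\geq c|\xi|-C$ for some $c,C>0$. It also satisfies the following two conditions.

\smallskip
\noindent(A1) For some $M>0$ we have $|f(x,\xi)|\leq M(1+|\xi|)$ for all $x$ and $\xi$.

\smallskip
\noindent(A2) The asymptotic function $f^0(x,\xi)=\lim_{t\to0^+}tf(x,\xi/t)$ is continuous in $(x,\xi)$ and even in $\xi$.

\medskip
The proof in \cite{GM}, which builds on the work of Beck and Schmidt \cite{BS} on the stationary problem, uses Minty's theorem to reduce matters to the resolvent equation. That equation is solved by Fenchel--Rockafellar duality in $W^{1,1}\cap L^2$. Since the minimiser lies only in $BV$, it has to be approximated by Sobolev functions with the same trace, and the limit in the approximate optimality conditions is taken with Reshetnyak's continuity theorem. The singular part is then identified with the help of Anzellotti's blow-up formulas for the pairing $(\z,Du)$. Later proofs, written for other or more general functionals, also pass through more regular functions. Meyer \cite{Meyer} regularises the integrand, while G\'orny, {\L}asica and Matsoukas \cite{GLM} compute the conjugate functional by means of a smooth approximation theorem.

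We work instead at the given function $u\in BV(\Omega)$, and vary it in the directions
\[
w=\varphi+\psi u,\qquad \varphi\in C^\infty(\overline\Omega),\quad \psi\in C_c^\infty(\Omega).
\]
Because $D^s(u+tw)=(1+t\psi)D^su$, the singular part of the energy is affine in $t$ for small $t$. The rest of the energy is a Lipschitz convex function on an $L^1$ space, so the Hahn--Banach theorem gives a bounded vector field $\z$ and a linear identity in $(\varphi,\psi)$. For $\psi=0$ this identity is the equation together with its boundary condition. For $\varphi=0$ it is, by the definition of the pairing, the condition on $D^su$. The converse implication needs one inequality between measures, which we get by mollifying $\z$. Both boundary conditions are handled at once.

Thus the description of the subdifferential uses the Hahn--Banach theorem and Anzellotti's Green formula, which is needed to give the statement a meaning. To pass to the flow we also use Reshetnyak's lower semicontinuity theorem and the Brezis--K\={o}mura theorem. This last step is standard, and lower semicontinuity is taken from the literature in \cite{GM} as well.

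The individual devices are classical. For differentiable Lagrangians, variations with $|D^sw|\ll|D^su|$ go back to Anzellotti \cite{Anz2}, and mollification of the vector field is a tool from \cite{Anz1}. Producing a multiplier by the Hahn--Banach theorem is the mechanism behind the chain rule for subdifferentials, and behind convex duality itself \cite{ET}. Our contribution is the observation that, applied to the variations above, this mechanism yields all the conditions of \cite{GM} with no passage to a limit.

Section \ref{sec:prelim} fixes the notation and contains the estimate of the pairing in terms of $f^0$. In Section \ref{sec:subdiff} we compute the subdifferential of the energy with a general weight in the boundary term. In Section \ref{sec:problems}, two choices of the weight give the Neumann and the Dirichlet problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{BV functions and Anzellotti pairings}

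Our reference for $BV$ functions is \cite{AFP}. For $u\in BV(\Omega)$ we write $Du=\nabla u\,\LN+D^su$ for the Lebesgue decomposition of its derivative. The trace of $u$ belongs to $L^1(\partial\Omega)$ and is again denoted by $u$. On $\partial\Omega$ we always use the measure $\HN$, and $\nu_\Omega$ is the outer unit normal. If $\psi\in C_c^\infty(\Omega)$, then $\psi u\in BV(\Omega)$ has zero trace, and the Leibniz rule reads
\begin{equation}\label{eq:leibniz}
\nabla(\psi u)=\psi\nabla u+u\nabla\psi,\qquad D^s(\psi u)=\psi D^su.
\end{equation}
Let $X_2(\Omega)=\{\z\in L^\infty(\Omega;\R^N):\ \divi\z\in L^2(\Omega)\}$.

\begin{definition}
The pairing of $\z\in X_2(\Omega)$ with the derivative of $u\in BV(\Omega)\cap L^2(\Omega)$ is the distribution
\[
\langle(\z,Du),\psi\rangle=-\int_\Omega \psi u\divi\z\,dx-\int_\Omega u\,\z\cdot\nabla\psi\,dx,\qquad\psi\in C_c^\infty(\Omega).
\]
We also set $\z\cdot D^su:=(\z,Du)-(\z\cdot\nabla u)\LN$.
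\end{definition}

In view of \eqref{eq:leibniz}, the definition says that
\begin{equation}\label{eq:singular}
\langle\z\cdot D^su,\psi\rangle=-\int_\Omega\psi u\divi\z\,dx-\int_\Omega\z\cdot\nabla(\psi u)\,dx.
\end{equation}
In particular, $\z\cdot D^su=0$ when $u$ is smooth. We need only one result about the pairing.

\begin{theorem}[Green's formula, {\cite[Section 1]{Anz1}}]\label{thm:green}
Every $\z\in X_2(\Omega)$ has a normal trace $[\z,\nu_\Omega]\in L^\infty(\partial\Omega)$. For each $u\in BV(\Omega)\cap L^2(\Omega)$, the pairing $(\z,Du)$ is a finite Radon measure on $\Omega$ and
\begin{equation}\label{eq:green}
-\int_\Omega u\divi\z\,dx=\int_\Omega\z\cdot\nabla u\,dx+\int_\Omega\z\cdot D^su-\int_{\partial\Omega}[\z,\nu_\Omega]\,u\,d\HN.
\end{equation}
\end{theorem}

\subsection{Function of a measure}

Let $\mu$ be a finite vector measure and let $g(x,p)$ be a Borel function, positively one-homogeneous in $p$. We write
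\[
g(x,\mu):=g\Big(x,\frac{d\mu}{d|\mu|}(x)\Big)|\mu|.
\]
By homogeneity, $|\mu|$ may be replaced here by any finite positive measure with respect to which $\mu$ is absolutely continuous. Hence $\mu\mapsto\int g(x,\mu)$ is convex if $g$ is convex in $p$. The energy of $u\in BV(\Omega)$ is
\[
\int_\Omega f(x,Du):=\int_\Omega f(x,\nabla u)\,dx+\int_\Omega f^0(x,D^su).
\]
The next theorem is not used until Section \ref{sec:problems}.

\begin{theorem}[Reshetnyak, {\cite[Theorem 2.38]{AFP}}]\label{thm:resh}
Let $U\subset\R^N$ be open. Let $g:U\times\R^m\to[0,+\infty]$ be lower semicontinuous, and convex and positively one-homogeneous in its second argument. If finite $\R^m$-valued Radon measures $\mu_n$ converge weakly* to $\mu$ in $U$, then
\[
\int_U g(x,\mu)\leq\liminf_{n\to\infty}\int_U g(x,\mu_n).
\]
\end{theorem}

\subsection{Estimates in terms of \texorpdfstring{$f^0$}{f0}}

For $0<t<1$, convexity gives
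\[
f(x,\xi+\eta)\leq(1-t)f\Big(x,\frac{\xi}{1-t}\Big)+tf\Big(x,\frac{\eta}{t}\Big).
\]
Letting $t\to0^+$ and using (A1), we find
\begin{equation}\label{eq:lip}
f(x,\xi+\eta)-f(x,\xi)\leq f^0(x,\eta)\leq M|\eta|.
\end{equation}
So every subgradient $p$ of $f(x,\cdot)$ satisfies $p\cdot\eta\leq f^0(x,\eta)$ for all $\eta\in\R^N$. This inequality passes to the singular part of the pairing. In \cite[Proposition 2.7]{GM} this fact is derived from the blow-up formulas, but a convolution suffices.

\begin{proposition}\label{prop:estimate}
Let $\z\in X_2(\Omega)$ satisfy $\z(x)\cdot\eta\leq f^0(x,\eta)$ for a.e.\ $x\in\Omega$ and all $\eta\in\R^N$. Then, for every $w\in BV(\Omega)\cap L^2(\Omega)$,
\[
\z\cdot D^sw\leq f^0(x,D^sw)\qquad\text{as measures on }\Omega.
\]
\end{proposition}

\begin{proof}
Fix $0\leq\psi\in C_c^\infty(\Omega)$, with support $K$. For small $\varepsilon$, the standard mollification $\z_\varepsilon=\rho_\varepsilon*\z$ is smooth near $K$. For all $x\in K$ and $|\eta|=1$,
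\[
\z_\varepsilon(x)\cdot\eta\leq\max_{|y-x|\leq\varepsilon}f^0(y,\eta)\leq f^0(x,\eta)+\omega(\varepsilon),
\]
where $\omega(\varepsilon)\to0$ because $f^0$ is uniformly continuous on compact sets. Testing the definition of $Dw$ with $\psi\z_\varepsilon$, we get
\begin{align*}
-\int_\Omega\psi w\divi\z_\varepsilon\,dx-\int_\Omega\z_\varepsilon\cdot\nabla(\psi w)\,dx
&=\int_\Omega\psi\,\z_\varepsilon\cdot dD^sw\\
&\leq\int_\Omega\psi\,f^0(x,D^sw)+\omega(\varepsilon)\int_\Omega\psi\,d|D^sw|.
\end{align*}
As $\varepsilon\to0$, we have $\divi\z_\varepsilon\to\divi\z$ in $L^2(K)$, and $\z_\varepsilon\to\z$ boundedly and a.e.\ in $K$. By \eqref{eq:singular}, the left-hand side tends to $\langle\z\cdot D^sw,\psi\rangle$, and the claim follows.
\end{proof}

\section{The subdifferential}\label{sec:subdiff}

Fix $h\in L^1(\partial\Omega)$ and a weight $0\leq b\in L^\infty(\partial\Omega)$. Define $\F:L^2(\Omega)\to(-\infty,+\infty]$ by
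\[
\F(u)=\int_\Omega f(x,Du)+\int_{\partial\Omega}b\,|h-u|\,d\HN\qquad\text{if }u\in BV(\Omega)\cap L^2(\Omega),
\]
and $\F(u)=+\infty$ otherwise. As usual, $(u,v)\in\partial\F$ means that $u,v\in L^2(\Omega)$, $\F(u)<\infty$, and
\[
\int_\Omega v\,(w-u)\,dx\leq\F(w)-\F(u)\qquad\text{for all }w\in L^2(\Omega).
\]
We will identify $\partial\F$ with the following operator.

\begin{definition}\label{def:A}
The operator $\A$ consists of the pairs $(u,v)$, with $u\in BV(\Omega)\cap L^2(\Omega)$ and $v\in L^2(\Omega)$, for which some $\z\in X_2(\Omega)$ satisfies
\begin{alignat}{2}
\z&\in\partial_\xi f(x,\nabla u) &\qquad&\LN\text{-a.e.\ in }\Omega;\label{eq:c1}\\
-\divi\z&=v &&\text{in }\mathcal D'(\Omega);\label{eq:c2}\\
\z\cdot D^su&=f^0(x,D^su) &&\text{as measures on }\Omega;\label{eq:c3}\\
[\z,\nu_\Omega]&\in b\sign(h-u) &&\HN\text{-a.e.\ on }\partial\Omega.\label{eq:c4}
\end{alignat}
\end{definition}

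Here $\sign$ is the subdifferential of the absolute value, so $\sign(0)=[-1,1]$. Thus, at a point of $\partial\Omega$,
\begin{equation}\label{eq:sign}
\zeta\in b\sign(h-u)\iff-\zeta s\leq b\,\big(|h-u-s|-|h-u|\big)\quad\text{for all }s\in\R.
\end{equation}

We use the Hahn--Banach theorem with a convex majorant.

\begin{theorem}[Hahn--Banach, {\cite[Theorem III.5]{RS}}]\label{thm:HB}
Let $V$ be a real vector space and let $J:V\to\R$ be convex. A linear functional which is defined on a subspace of $V$, and is bounded above by $J$ there, extends to a linear functional $\Lambda$ on $V$ with $\Lambda\leq J$.
\end{theorem}

One inclusion is the usual integration by parts, as in \cite{GM}.

\begin{lemma}\label{lem:inclusion}
Under the standing hypotheses, $\A\subset\partial\F$.
\end{lemma}

\begin{proof}
Take $(u,v)\in\A$, with vector field $\z$, and $w\in BV(\Omega)\cap L^2(\Omega)$. By \eqref{eq:c2} and \eqref{eq:green},
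\begin{align*}
\int_\Omega v\,(w-u)\,dx={}&\int_\Omega\z\cdot(\nabla w-\nabla u)\,dx+\int_\Omega(\z\cdot D^sw-\z\cdot D^su)\\
&-\int_{\partial\Omega}[\z,\nu_\Omega](w-u)\,d\HN.
\end{align*}
Proposition \ref{prop:estimate} applies to $\z$ because of \eqref{eq:c1} and \eqref{eq:lip}. Therefore
\begin{alignat*}{2}
\z\cdot(\nabla w-\nabla u)&\leq f(x,\nabla w)-f(x,\nabla u)&\quad&\text{by \eqref{eq:c1}},\\
\z\cdot D^sw-\z\cdot D^su&\leq f^0(x,D^sw)-f^0(x,D^su)&&\text{by Proposition \ref{prop:estimate} and \eqref{eq:c3}},\\
-[\z,\nu_\Omega](w-u)&\leq b\,|h-w|-b\,|h-u|&&\text{by \eqref{eq:c4} and \eqref{eq:sign}}.
\end{alignat*}
The integrals of the right-hand sides add up to $\F(w)-\F(u)$.
\end{proof}

\begin{theorem}\label{thm:main}
Under the standing hypotheses, $\partial\F=\A$.
\end{theorem}

\begin{proof}
Let $(u,v)\in\partial\F$. By Lemma \ref{lem:inclusion}, it is enough to find $\z$ satisfying \eqref{eq:c1}--\eqref{eq:c4}.

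\smallskip
\noindent\textbf{Step 1.} On $V=L^1(\Omega;\R^N)\times L^1(\partial\Omega)$ consider the real-valued convex function
\[
J(\eta,\theta)=\int_\Omega\big(f(x,\nabla u+\eta)-f(x,\nabla u)\big)\,dx+\int_{\partial\Omega}b\,\big(|h-u-\theta|-|h-u|\big)\,d\HN.
\]
It vanishes at the origin, and by \eqref{eq:lip}
\begin{equation}\label{eq:Jbound}
J(\eta,\theta)\leq M\|\eta\|_{L^1}+\|b\|_{L^\infty}\|\theta\|_{L^1}.
\end{equation}
For $\varphi\in C^\infty(\overline\Omega)$ and $\psi\in C_c^\infty(\Omega)$, put $w=\varphi+\psi u\in BV(\Omega)\cap L^2(\Omega)$ and
\[
S(\varphi,\psi)=(\nabla w,\varphi|_{\partial\Omega})\in V,\qquad
L(\varphi,\psi)=\int_\Omega vw\,dx-\int_\Omega\psi\,f^0(x,D^su).
\]
Both maps are linear. Choose $t\in(0,1]$ with $t\|\psi\|_\infty<1$. By \eqref{eq:leibniz} we have $D^s(u+tw)=(1+t\psi)D^su$, and since $1+t\psi>0$,
\[
f^0\big(x,D^s(u+tw)\big)=(1+t\psi)\,f^0(x,D^su).
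\]
The trace of $w$ is $\varphi$, so the subgradient inequality gives
\[
t\int_\Omega vw\,dx\leq\F(u+tw)-\F(u)=J\big(tS(\varphi,\psi)\big)+t\int_\Omega\psi\,f^0(x,D^su).
\]
Since $J$ is convex and $J(0)=0$, we have $J(tq)\leq tJ(q)$ for $q\in V$. Dividing by $t$, we obtain
\begin{equation}\label{eq:dominated}
L(\varphi,\psi)\leq J\big(S(\varphi,\psi)\big)\qquad\text{for all }\varphi,\psi.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Applying \eqref{eq:dominated} to $\pm(\varphi,\psi)$ shows that $L$ vanishes on the kernel of $S$. Thus $L$ defines a linear functional on the range of $S$, bounded above by $J$. Theorem \ref{thm:HB} provides a linear functional $\Lambda\leq J$ on $V$ with $\Lambda\circ S=L$. It is continuous by \eqref{eq:Jbound}, so
\[
\Lambda(\eta,\theta)=\int_\Omega\z\cdot\eta\,dx-\int_{\partial\Omega}\zeta\,\theta\,d\HN
\]
for some $\z\in L^\infty(\Omega;\R^N)$ and $\zeta\in L^\infty(\partial\Omega)$.

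Test the inequality $\Lambda\leq J$ with $(\xi\chi_E,0)$ and $(0,s\chi_\Gamma)$, where $\xi\in\mathbb Q^N$, $s\in\mathbb Q$, and $E\subset\Omega$, $\Gamma\subset\partial\Omega$ are arbitrary Borel sets. We find that, outside null sets independent of $\xi$ and $s$,
\[
\z\cdot\xi\leq f(x,\nabla u+\xi)-f(x,\nabla u),\qquad-\zeta s\leq b\,\big(|h-u-s|-|h-u|\big).
\]
By continuity these inequalities extend to all $\xi\in\R^N$ and $s\in\R$. The first is \eqref{eq:c1}. By \eqref{eq:sign}, the second says that $\zeta\in b\sign(h-u)$.

\smallskip
\noindent\textbf{Step 3.} It remains to write out the identity $L=\Lambda\circ S$. For $\psi=0$ it reads
\[
\int_\Omega v\varphi\,dx=\int_\Omega\z\cdot\nabla\varphi\,dx-\int_{\partial\Omega}\zeta\varphi\,d\HN\qquad\text{for all }\varphi\in C^\infty(\overline\Omega).
\]
Taking $\varphi$ with compact support gives \eqref{eq:c2}, so $\z\in X_2(\Omega)$. Comparison with \eqref{eq:green} then shows that $\int_{\partial\Omega}([\z,\nu_\Omega]-\zeta)\varphi\,d\HN=0$ for all $\varphi\in C^\infty(\overline\Omega)$. Hence $[\z,\nu_\Omega]=\zeta$, and \eqref{eq:c4} holds.

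For $\varphi=0$ the identity reads
\[
\int_\Omega\psi\,f^0(x,D^su)=\int_\Omega\psi u\,v\,dx-\int_\Omega\z\cdot\nabla(\psi u)\,dx\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\]
As $v=-\divi\z$, the right-hand side is $\langle\z\cdot D^su,\psi\rangle$ by \eqref{eq:singular}. This is \eqref{eq:c3}.
\end{proof}

\begin{remark}
Steps 1--3 apply to any Borel Lagrangian which is convex in $\xi$ and satisfies (A1). The continuity of $f^0$ enters only through Proposition \ref{prop:estimate}, in the inclusion $\A\subset\partial\F$. Neither inclusion uses coercivity or lower semicontinuity of $\F$.
\end{remark}

\section{The Neumann and Dirichlet problems}\label{sec:problems}

We return to \eqref{eq:flow}. For the Neumann problem take $b=0$, and denote $\F$ and $\A$ by $\F_{\mathcal N}$ and $\A_{\mathcal N}$. On $BV(\Omega)\cap L^2(\Omega)$, the energy and condition \eqref{eq:c4} become
\[
\F_{\mathcal N}(u)=\int_\Omega f(x,Du),\qquad[\z,\nu_\Omega]=0.
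\]
For the Dirichlet problem with datum $h\in L^1(\partial\Omega)$ take $b=f^0(\cdot,\nu_\Omega)$, and write $\F_h$ and $\A_h$. Now
\begin{gather*}
\F_h(u)=\int_\Omega f(x,Du)+\int_{\partial\Omega}f^0(x,\nu_\Omega)\,|h-u|\,d\HN,\\
[\z,\nu_\Omega]\in f^0(x,\nu_\Omega)\sign(h-u).
\end{gather*}
This weight is admissible, because coercivity and (A1) give $c\leq f^0(x,\nu_\Omega)\leq M$. In particular, the sign condition on $f^0(x,\nu_\Omega)$ stated in \cite[Theorem 4.3]{GM} holds automatically. These are exactly the functionals and operators of \cite{GM}.

The flows are generated by the following classical result.

\begin{theorem}[Brezis--K\={o}mura, {\cite[Proposition 2.11 and Theorem 3.2]{Brezis}}]\label{thm:BK}
Let $H$ be a Hilbert space. Let $\Phi:H\to(-\infty,+\infty]$ be convex, lower semicontinuous and finite on a dense set. Then the domain of $\partial\Phi$ is dense in $H$. For each $u_0\in H$ and $T>0$ there is exactly one $u\in C([0,T];H)\cap W^{1,2}_{\rm loc}(0,T;H)$ such that $u(0)=u_0$ and $-u'(t)\in\partial\Phi(u(t))$ for a.e.\ $t\in(0,T)$.
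\end{theorem}

It is well known that our functionals meet these requirements; see \cite{GMS,Anz2} and \cite[Chapter 6]{ACMBook}. We include the standard argument to show that it needs no further hypothesis.

\begin{lemma}\label{lem:lsc}
The functionals $\F_{\mathcal N}$ and $\F_h$ are convex and lower semicontinuous on $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $\F$ be either functional. It is convex because $f$ and $f^0$ are convex in $\xi$. After adding a constant to $f$, we may assume that $f\geq c|\xi|$. For $x\in\overline\Omega$, $\xi\in\R^N$ and $t\geq0$, set
\[
g(x,\xi,t)=tf(x,0)+\sup_{s>0}\,(t+s)\Big[f\Big(x,\frac{\xi}{t+s}\Big)-f(x,0)\Big].
\]
Difference quotients of a convex function are monotone, so the supremum is the limit as $s\to0^+$. Hence $g=tf(x,\xi/t)$ for $t>0$, and $g=f^0(x,\xi)$ for $t=0$. The functions under the supremum are continuous, and convex in $(\xi,t)$. So $g$ is nonnegative, lower semicontinuous, and convex and positively one-homogeneous in $(\xi,t)$. These properties persist if we put $g(x,0,0)=0$ for all $x\in\R^N$ and $g=+\infty$ at the remaining points of $\R^N\times\R^{N+1}$.

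For $u\in BV(\Omega)\cap L^2(\Omega)$ define a measure $\mu_u$ on an open set $U$ by
\begin{alignat*}{3}
U&=\Omega,&\quad\mu_u&=Du&\quad&\text{in the Neumann case},\\
U&=\R^N,&\mu_u&=Du|_\Omega+(h-u)\nu_\Omega\,\HN|_{\partial\Omega}&&\text{in the Dirichlet case}.
\end{alignat*}
Since $f^0$ is even, in both cases
\[
\F(u)=\int_U g\big(x,(\mu_u,\LN|_\Omega)\big)\geq c\,|\mu_u|(U).
\]
Let $u_n\to u$ in $L^2(\Omega)$ with $\sup_n\F(u_n)<\infty$. Then the masses $|\mu_{u_n}|(U)$ are bounded, and in particular $u\in BV(\Omega)$. Integration by parts gives
\[
\int_U\phi\cdot d(\mu_{u_n}-\mu_u)=-\int_\Omega(u_n-u)\divi\phi\,dx\longrightarrow0\qquad\text{for all }\phi\in C_c^1(U;\R^N).
\]
Thus $\mu_{u_n}\to\mu_u$ weakly* in $U$, and Theorem \ref{thm:resh} yields $\F(u)\leq\liminf_n\F(u_n)$.
\end{proof}

\begin{theorem}\label{thm:both}
Under the standing hypotheses, for every $h\in L^1(\partial\Omega)$,
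\[
\partial\F_{\mathcal N}=\A_{\mathcal N}\qquad\text{and}\qquad\partial\F_h=\A_h,
\]
and both operators have dense domain in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
The identities are two cases of Theorem \ref{thm:main}. Both functionals are finite on $C_c^\infty(\Omega)$, so density follows from Lemma \ref{lem:lsc} and Theorem \ref{thm:BK}.
\end{proof}

We use the notion of solution introduced in \cite{GM}.

\begin{definition}
Let $u_0\in L^2(\Omega)$. A \emph{weak solution} on $[0,T]$ of the Neumann problem for \eqref{eq:flow} is a function
\[
u\in C([0,T];L^2(\Omega))\cap W^{1,2}_{\rm loc}(0,T;L^2(\Omega))
\]
such that $u(0)=u_0$ and $(u(t),-u_t(t))\in\A_{\mathcal N}$ for a.e.\ $t\in(0,T)$. For the Dirichlet problem, $\A_{\mathcal N}$ is replaced by $\A_h$. Explicitly, for a.e.\ $t$ the function $u(t)$ lies in $BV(\Omega)$, and some $\z(t)\in X_2(\Omega)$ satisfies \eqref{eq:c1}--\eqref{eq:c4} with $v=-u_t(t)$ and with $b=0$ or $b=f^0(\cdot,\nu_\Omega)$, respectively.
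\end{definition}

\begin{theorem}\label{thm:flow}
Under the standing hypotheses, let $u_0\in L^2(\Omega)$, $h\in L^1(\partial\Omega)$ and $T>0$. Then the Neumann problem and the Dirichlet problem for \eqref{eq:flow} each have exactly one weak solution on $[0,T]$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:both}, the weak solutions are precisely the functions described in Theorem \ref{thm:BK} for $\Phi=\F_{\mathcal N}$ and $\Phi=\F_h$, respectively. That theorem applies by Lemma \ref{lem:lsc}.
\end{proof}

We finish by writing out the conditions in the two model cases.

\begin{example}
For $f=|\xi|$, conditions \eqref{eq:c1} and \eqref{eq:c3} become $\|\z\|_\infty\leq1$ and $(\z,Du)=|Du|$. For $f=\sqrt{1+|\xi|^2}$ they become
\[
\z=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}},\qquad\z\cdot D^su=|D^su|.
\]
In both cases $f^0=|\xi|$, so the Dirichlet condition is $[\z,\nu_\Omega]\in\sign(h-u)$.
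\end{example}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \textit{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ABCM1} F. Andreu, C. Ballester, V. Caselles and J.M. Maz\'on, \textit{Minimizing total variation flow}, Differential Integral Equations \textbf{14} (2001), 321--360.

\bibitem{ABCM2} F. Andreu, C. Ballester, V. Caselles and J.M. Maz\'on, \textit{The Dirichlet problem for the total variation flow}, J. Funct. Anal. \textbf{180} (2001), 347--403.

\bibitem{ACM} F. Andreu, V. Caselles and J.M. Maz\'on, \textit{A parabolic quasilinear problem for linear growth functionals}, Rev. Mat. Iberoamericana \textbf{18} (2002), 135--185.

\bibitem{ACMBook} F. Andreu, V. Caselles and J.M. Maz\'on, \textit{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Progress in Mathematics, vol. 223, Birkh\"auser, 2004.

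\bibitem{Anz1} G. Anzellotti, \textit{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{Anz2} G. Anzellotti, \textit{The Euler equation for functionals with linear growth}, Trans. Amer. Math. Soc. \textbf{290} (1985), 483--501.

\bibitem{BS} L. Beck and T. Schmidt, \textit{Convex duality and uniqueness for BV-minimizers}, J. Funct. Anal. \textbf{268} (2015), 3061--3107.

\bibitem{Brezis} H. Brezis, \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{DT} F. Demengel and R. Temam, \textit{Convex functions of a measure and applications}, Indiana Univ. Math. J. \textbf{33} (1984), 673--709.

\bibitem{ET} I. Ekeland and R. Temam, \textit{Convex Analysis and Variational Problems}, North-Holland, 1976.

\bibitem{GMS} M. Giaquinta, G. Modica and J. Sou\v{c}ek, \textit{Functionals with linear growth in the calculus of variations.~I}, Comment. Math. Univ. Carolin. \textbf{20} (1979), 143--156.

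\bibitem{GLM} W. G\'orny, M. {\L}asica and A. Matsoukas, \textit{Euler--Lagrange equations for variable-growth total variation}, arXiv:2504.13559.

\bibitem{GM} W. G\'orny and J.M. Maz\'on, \textit{A duality-based approach to gradient flows of linear growth functionals}, Publ. Mat. \textbf{69} (2025), 341--365; arXiv:2212.08725.

\bibitem{LT} A. Lichnewsky and R. Temam, \textit{Pseudosolutions of the time-dependent minimal surface problem}, J. Differential Equations \textbf{30} (1978), 340--364.

\bibitem{Meyer} D. Meyer, \textit{Total $\mathbb A$-variation flows}, arXiv:2310.15283.

\bibitem{Moll} S. Moll, \textit{The anisotropic total variation flow}, Math. Ann. \textbf{332} (2005), 177--218.

\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics. I: Functional Analysis}, Academic Press, 1980.

\end{thebibliography}

\end{document}
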